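\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\var}[1]{\mathcal{#1}}
\newcommand{\func}[1]{\mathsf{#1}}
\newcommand{\BA}{\mathsf{BA}}
\newcommand{\HSP}[1]{\mathbb{HSP}(#1)}
\newcommand{\ISP}[1]{\mathbb{ISP}(#1)}
\newcommand{\Pow}{\mathfrak{P}}
\newcommand{\Sk}{\mathfrak{S}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\pr}{\mathsf{pr}}

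\title{Chains of adjunctions beyond semi-primal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study chains of adjunctions between the variety of Boolean algebras and other varieties. We show that the Boolean power functor of any non-trivial finite (or Stone topological) algebra has exactly one, two, three or infinitely many successive left-adjoints, and we describe each case by means of term functions. We then determine all varieties which admit an essentially topological functor to Boolean algebras. They are finitely generated and congruence distributive, and the congruence permutable ones are exactly the semi-primal varieties with two distinct constants. We also characterize the semi-primality of an arbitrary finite algebra through its Boolean power adjunctions. For bounded lattice expansions, our results remove both the fullness and the faithfulness hypothesis from the characterization of Kurz, Poiger and Teheux. Finally, we construct continuum many inequivalent varieties for which their characterization fails in the absence of a lattice.
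\end{abstract}

\maketitle

\section{Introduction}

The search for algebras which behave like the two-element Boolean algebra is one of the oldest themes of universal algebra. It began with Foster's \emph{primal} algebras \cite{Foster1953}, the finite algebras in which all operations are term functions. Hu \cite{Hu1969,Hu1971} found that these can be recognized categorically: they generate precisely the varieties which are equivalent to the category $\BA$ of Boolean algebras. The \emph{semi-primal} algebras of Foster and Pixley \cite{FosterPixley1964a} form a wider class, in which only the operations preserving subalgebras have to be term functions.

Kurz, Poiger and Teheux \cite{KPT} discovered what replaces Hu's equivalence when $\alg{M}$ is a semi-primal \emph{bounded lattice expansion}. There is a chain of adjunctions
\begin{equation}\label{eq:chain}
\func{Q}\dashv \Pow_{\alg{E}}\dashv \Sk\dashv \Pow_{\alg{M}}
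\end{equation}
between $\HSP{\alg{M}}$ and $\BA$. Here $\Sk$ is the Boolean skeleton, $\alg{E}$ is the least subalgebra of $\alg{M}$, and $\Pow_{\alg{E}}$, $\Pow_{\alg{M}}$ are Boolean power functors. They also proved a converse \cite[Theorem 4.19]{KPT}: a finite bounded lattice expansion $\alg{M}$ is semi-primal if and only if $\Pow_\alg{M}$ is full and some faithful functor $\mathfrak{s}$ satisfies $\Pow_\alg{E}\dashv\mathfrak{s}\dashv\Pow_\alg{M}$. They asked what happens for quasi-primal algebras, when $\Pow_\alg{M}$ has a left-adjoint in general, and what the Boolean power functors reveal about $\alg{M}$ \cite[Questions 1 and 3]{KPT}.

In this paper we determine how much of the chain (\ref{eq:chain}) exists for an \emph{arbitrary} non-trivial finite algebra $\alg{M}$. Let $\lambda(\alg{M})$ be the number of successive left-adjoints of $\Pow_\alg{M}\colon\BA\to\HSP{\alg{M}}$. Our main result (Theorem \ref{thm:main}) says that $\lambda(\alg{M})$ is $1$, $2$, $3$ or $\infty$, according to the following table.
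\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|p{9cm}}
$\lambda(\alg{M})\geq 1$ & always;\\
$\lambda(\alg{M})\geq 2$ & iff some $M^k$ contains a copy of the $\mathrm{End}(\alg{M})$-set $2^{\mathrm{End}(\alg{M})}$ into which all equivariant maps from finite powers of $M$ are given by terms;\\
$\lambda(\alg{M})\geq 3$ & iff there is a non-trivial subalgebra $\alg{E}$ such that all maps $M^n\to E$ are term functions;\\
$\lambda(\alg{M})\geq 4$ & iff $\alg{M}$ is primal, in which case $\lambda(\alg{M})=\infty$.
\end{tabular}
\end{center}
We prove this more generally for Stone topological algebras. This allows us to start, as Hu's theorem does, from a variety about which nothing is assumed. We obtain all varieties which are essentially topological over $\BA$ (Theorem \ref{thm:topological}) and all varieties which carry a chain of the shape (\ref{eq:chain}) with a faithful functor in the place of $\Sk$ (Corollary \ref{cor:four}). Finite generation and congruence distributivity are conclusions of these results.

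There are three consequences for \cite[Theorem 4.19]{KPT}. First, its fullness and faithfulness hypotheses can both be deleted (Corollary \ref{cor:lattice}). Secondly, its lattice hypothesis cannot be deleted (Theorem \ref{thm:continuum}). Thirdly, once the Boolean powers of all subalgebras are taken into account, there is a characterization of semi-primality which holds for every finite algebra (Theorem \ref{thm:semiprimal}).

Let us indicate the closest related work. The sequels \cite{KPT2,PoigerThesis} to \cite{KPT} retain the setting of semi-primal bounded lattice expansions, and \cite{PoigerPMV} gives an analogue of $\Sk\dashv\Pow_\alg{M}$ between positive MV-algebras and distributive lattices. Abbadini and P\v{r}enosil \cite{AbbadiniPrenosil} obtain dualities for much more general algebras under a congruence distributivity hypothesis, and we use a variant of their $\alg{L}$-spaces. The first line of the table is an instance of Freyd's theory of representable functors \cite{Freyd} and is not new. Our treatment of the second line builds on the description of equivalences and right-adjoints by matrix powers and idempotent terms or equations, due to McKenzie \cite{McKenzie} and Moraschini \cite{Moraschini}; see also \cite{KearnesSzendrei} for idempotent terms and projectivity. We are not aware of an earlier determination of the further adjoints, or of the varieties topological over $\BA$.

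We proceed in the following order. Section \ref{sec:powers} collects the background on Boolean powers. Section \ref{sec:length} contains the proof of the main theorem, and Section \ref{sec:varieties} applies it to arbitrary varieties. Section \ref{sec:semiprimal} returns to semi-primality. In Section \ref{sec:examples} we compute $\lambda$ for all quasi-primal algebras and construct the counterexamples. Section \ref{sec:conclusion} lists some remaining questions.

\section{Boolean powers and their left-adjoints}\label{sec:powers}

In this section we fix terminology and recall why every right-adjoint functor from $\BA$ to a variety is a Boolean power functor.

\subsection{Algebraic background}
Algebras are non-empty and their operations are finitary. The signature may be infinite. A \emph{term map} $M^n\to M^k$, where always $n,k\geq 1$, is a $k$-tuple of term functions of $\alg{M}$. Homomorphisms are applied to tuples componentwise, and $\langle \bar m\rangle$ is the subalgebra generated by the entries of a tuple $\bar m$.

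A \emph{constant} of $\alg{M}$ is the value of a constant unary term function. If $\alg{M}$ has constants, they form its least subalgebra. This subalgebra is then initial in $\HSP{\alg{M}}$, and $\HSP{\alg{M}}$ is a locally finitely presentable category. Conversely, suppose $\HSP{\alg{M}}$ has an initial object, and let $c(x)$ lie in its image in the free algebra on $x$. Initiality gives $c(x)\approx c(y)$, so $\alg{M}$ has constants.

A function $f\colon M^n\to M$ \emph{preserves subalgebras} if $f(\bar m)\in\langle\bar m\rangle$ for all $\bar m$. An \emph{internal isomorphism} is an isomorphism between two subalgebras. A finite algebra is \emph{quasi-primal} if the ternary discriminator is one of its term functions. We need the following classical facts.

\begin{proposition}\label{prop:classical}
Let $\alg{M}$ be a finite algebra with at least two elements.
\begin{enumerate}
\item \cite{FosterPixley1964a} If $\alg{M}$ is semi-primal, then $\HSP{\alg{M}}=\ISP{\alg{M}}$.
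\item \cite{FosterPixley1964b} Suppose $\alg{M}$ has no one-element subalgebra. Then $\alg{M}$ is semi-primal if and only if $\HSP{\alg{M}}$ is congruence distributive and congruence permutable, all subalgebras of $\alg{M}$ are simple, and all internal isomorphisms are identities.
\item \cite{Pixley1971} If $\alg{M}$ is quasi-primal, then it is simple, and its term functions are the functions which preserve subalgebras and internal isomorphisms.
\item \cite{Jonsson} If $\HSP{\alg{M}}$ is congruence distributive and all subalgebras of $\alg{M}$ are simple, then $\HSP{\alg{M}}=\ISP{\alg{M}}$.
\end{enumerate}
\end{proposition}

\subsection{Boolean powers}
We write $\Sigma(\alg{B})$ for the Stone space of a Boolean algebra $\alg{B}$, and $\Pi(X)$ for the algebra of clopen subsets of a Stone space $X$. The one-element Boolean algebra $\alg{1}$ corresponds to the empty space. A \emph{Stone topological algebra} is an algebra with a Stone topology for which its operations are continuous. Finite algebras carry the discrete topology.

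\begin{definition}
Let $\alg{M}$ be a Stone topological algebra which belongs to a variety $\var{W}$. For $\alg{A}\in\var{W}$, let $\D(\alg{A})$ be the closed subspace $\var{W}(\alg{A},\alg{M})$ of $M^A$. The \emph{Boolean power functor} $\Pow_\alg{M}\colon\BA\to\var{W}$ and the \emph{skeleton functor} $\Sk_\alg{M}\colon\var{W}\to\BA$ are given by
$$\Pow_\alg{M}(\alg{B})=C(\Sigma(\alg{B}),\alg{M})\quad\text{and}\quad\Sk_\alg{M}(\alg{A})=\Pi(\D(\alg{A})),$$
where $C(X,\alg{M})$ is the algebra of continuous maps $X\to M$.
\end{definition}

For finite $\alg{M}$, the map $g\mapsto(g^{-1}(m))_{m\in M}$ identifies $\Pow_\alg{M}$ with the functor used in \cite{KPT}. If $\alg{M}$ is primal and non-trivial, then $\Pow_\alg{M}\colon\BA\to\HSP{\alg{M}}$ is Hu's equivalence \cite{Hu1969}. The next result is known (see \cite{Freyd,Bergman}), and we include its short proof.

\begin{proposition}\label{prop:first}
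Let $\var{W}$ be a variety.
\begin{enumerate}
\item $\Sk_\alg{M}\dashv\Pow_\alg{M}$ for every Stone topological algebra $\alg{M}$ in $\var{W}$.
\item Up to natural isomorphism, every adjunction $\func{S}\dashv\func{R}$ with $\func{R}\colon\BA\to\var{W}$ is of this form.
\item $\Sk_\alg{M}$ is faithful if and only if $\var{W}=\ISP{\alg{M}}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Exchanging the two arguments turns homomorphisms $\alg{A}\to C(X,\alg{M})$ into continuous maps $X\to\D(\alg{A})$, and conversely. Now apply Stone duality. The unit and the Stone dual of the counit are the evaluation maps
$$\eta_\alg{A}\colon\alg{A}\to C(\D(\alg{A}),\alg{M})\quad\text{and}\quad \ev\colon X\to\D(C(X,\alg{M})).$$

(2) Put $\alg{M}=\func{R}(\alg{2})$. The natural bijections $\var{W}(\alg{A},\alg{M})\cong\Sigma(\func{S}(\alg{A}))$ give each $\var{W}(\alg{A},\alg{M})$ a Stone topology, such that precomposition with any homomorphism is continuous. The free algebra on one generator thus yields a Stone topology on $M$, for which all evaluations $\var{W}(\alg{A},\alg{M})\to M$ are continuous. By compactness, $\var{W}(\alg{A},\alg{M})$ is a subspace of $M^A$. If $\alg{A}$ is free on $x_1,\dots,x_n$, then evaluation at the generators is a continuous bijection onto $M^n$, hence a homeomorphism. Evaluation at $f(x_1,\dots,x_n)$ now shows that each operation $f$ of $\alg{M}$ is continuous. Therefore $\func{S}\cong\Sk_\alg{M}$, and $\func{R}\cong\Pow_\alg{M}$ by uniqueness of adjoints.

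(3) Both conditions say that every $\eta_\alg{A}$ is injective.
\end{proof}

A clopen subset of a closed subspace of a Stone space is the trace of a clopen set, and a clopen subset of $M^A$ depends on finitely many coordinates. Hence every element of $\Sk_\alg{M}(\alg{A})$ has the form
\begin{equation}\label{eq:clopen}
\{h\in\D(\alg{A})\mid h(\bar a)\in W\}\quad\text{with }\bar a\in A^n\text{ and }W\in\Pi(M^n).
\end{equation}

\begin{assumption}\label{assumption}
From now on $\alg{M}$ denotes a Stone topological algebra with at least two elements, and $\var{V}=\HSP{\alg{M}}$. We abbreviate the functors $\Sk_\alg{M}$ and $\Pow_\alg{M}$ between $\var{V}$ and $\BA$ by $\Sk$ and $\Pow$.
\end{assumption}

We realize the free algebra $\alg{F}(n)$ of $\var{V}$ as the algebra of $n$-ary term functions of $\alg{M}$. We identify $\D(\alg{F}(n))$ with $M^n$, where $\bar m$ corresponds to the projection $\pr_{\bar m}\colon t\mapsto t(\bar m)$.

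\begin{definition}
The \emph{adjoint length} $\lambda(\alg{M})$ is the supremum of all $n$ for which there is a chain of adjunctions $\func{F}_n\dashv\dots\dashv\func{F}_1\dashv\Pow$ between $\var{V}$ and $\BA$.
\end{definition}

\section{The length of the chain}\label{sec:length}

By Proposition \ref{prop:first} we have $\lambda(\alg{M})\geq 1$. In this section we move to the left along the chain, one functor at a time.

\subsection{The second left-adjoint}
Let $N$ be a monoid. An \emph{$N$-space} is a Stone space on which $N$ acts from the left by continuous maps. We write $C_N(X,Y)$ for the set of continuous equivariant maps between $N$-spaces. The product space $2^N$ is an $N$-space via $(\nu\phi)(\mu)=\phi(\mu\nu)$. It has the distinguished clopen subset $U=\{\phi\mid\phi(1)=1\}$. For every $N$-space $X$, the map
\begin{equation}\label{eq:classify}
C_N(X,2^N)\to\Pi(X),\qquad g\mapsto g^{-1}(U)
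\end{equation}
is a bijection. Indeed, the only equivariant $g$ with $g^{-1}(U)=W$ is given by $g(x)(\mu)=1\Leftrightarrow\mu x\in W$, and this map is continuous. We say that it \emph{classifies} $W$.

From here on, $N$ denotes the monoid of continuous endomorphisms of $\alg{M}$, unless stated otherwise. It acts componentwise on $M^n$ and by composition on $\D(\alg{A})$.

\begin{definition}
A \emph{classifier} of $\alg{M}$ is a closed $N$-invariant set $Y\subseteq M^k$, for some finite $k$, such that $Y\cong 2^N$ as $N$-spaces and every continuous equivariant map $M^n\to Y$ is a term map.
\end{definition}

Suppose that $Y$ is a classifier, and identify it with $2^N$. The two constant sequences in $2^N$ are fixed by $N$. The constant maps with these values are equivariant, so $\alg{M}$ has at least two constants.

Choose a clopen $W\subseteq M^k$ with $W\cap Y=U$, and let $e\colon M^k\to Y$ classify $W$. Then $e$ is a term map. Its restriction to $Y$ classifies $U$ and is therefore the identity. Consequently $\var{V}$ satisfies $e\circ e\approx e$. For $\alg{A}\in\var{V}$ put
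$$Y(\alg{A})=\{a\in A^k\mid e(a)=a\}.$$
Note that a surjective homomorphism $\alg{A}\to\alg{A}'$ maps $Y(\alg{A})$ onto $Y(\alg{A}')$, since we may apply $e$ to any preimage. The next lemma locates $\Sk(\alg{A})$ inside $A^k$. It extends \cite[Proposition 4.3]{KPT}, and it also holds for algebras outside $\ISP{\alg{M}}$.

\begin{lemma}\label{lem:skeleton}
If $Y$ is a classifier of $\alg{M}$, then
$$\gamma_\alg{A}\colon Y(\alg{A})\to\Sk(\alg{A}),\qquad a\mapsto\{h\in\D(\alg{A})\mid h(a)\in U\}$$
is a bijection, natural in $\alg{A}\in\var{V}$.
\end{lemma}

\begin{proof}
Naturality is immediate. For surjectivity, write a given clopen set as in (\ref{eq:clopen}) and let $t\colon M^n\to Y$ classify $W$. Then $t$ is a term map and $\var{V}$ satisfies $e\circ t\approx t$. So $t(\bar a)$ belongs to $Y(\alg{A})$, and $\gamma_\alg{A}$ sends it to the given set.

For $a\in Y(\alg{A})$, the map $\eta_\alg{A}(a)\colon\D(\alg{A})\to Y$ classifies $\gamma_\alg{A}(a)$. Hence $\gamma_\alg{A}$ is injective whenever $\alg{A}\in\ISP{\alg{M}}$.

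For arbitrary $\alg{A}$, choose a surjection $q\colon\alg{F}\to\alg{A}$ from a free algebra. Let $\alg{K}\leq\alg{F}^2$ be its kernel, with projections $p_1,p_2$. Both $\alg{F}$ and $\alg{K}$ lie in $\ISP{\alg{M}}$. As $\Sk$ is a left-adjoint, $\Sk q$ is the coequalizer of $\Sk p_1$ and $\Sk p_2$. The image of $\langle\Sk p_1,\Sk p_2\rangle$ is a reflexive subalgebra of $\Sk(\alg{F})^2$. Since Boolean algebras have a Mal'cev term, this image is a congruence, and so it is the kernel of $\Sk q$.

Now let $\gamma_\alg{A}(a_1)=\gamma_\alg{A}(a_2)$, and choose $b_i\in Y(\alg{F})$ with $q(b_i)=a_i$. The pair $(\gamma_\alg{F}(b_1),\gamma_\alg{F}(b_2))$ is in the kernel of $\Sk q$. Since $\gamma_\alg{K}$ is surjective, there is $c\in Y(\alg{K})$ with $\gamma_\alg{F}(p_i(c))=\gamma_\alg{F}(b_i)$ for $i=1,2$. Since $\gamma_\alg{F}$ is injective, $p_i(c)=b_i$. Thus $a_1=qp_1(c)=qp_2(c)=a_2$.
\end{proof}

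\begin{corollary}\label{cor:evaluation}
Let $Y\subseteq M^k$ be a classifier and $X$ an $N$-space. If a subalgebra $\alg{A}\leq C_N(X,\alg{M})$ satisfies $C_N(X,Y)\subseteq A^k$, then $\ev\colon X\to\D(\alg{A})$ is an isomorphism of $N$-spaces.
\end{corollary}

\begin{proof}
The map $\ev$ is continuous and equivariant. We have $Y(\alg{A})=C_N(X,Y)$, and $\Pi(\ev)\circ\gamma_\alg{A}$ is the bijection (\ref{eq:classify}). So $\Pi(\ev)$ is bijective.
\end{proof}

To construct classifiers we use the following well-known fact.

\begin{lemma}\label{lem:compactBA}
Let $\alg{Y}$ be a Stone topological Boolean algebra, and let $I$ be the set of continuous homomorphisms $\alg{Y}\to\alg{2}$. Then the evaluation map $Y\to 2^I$ is a homeomorphism.
\end{lemma}

\begin{proof}
Stone topological Boolean algebras are profinite (see \cite{Numakura} and \cite[Section VI.2]{Johnstone}), so the map is injective. Any finitely many distinct homomorphisms onto $\alg{2}$ are jointly surjective, so its image is dense. Compactness does the rest.
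\end{proof}

\begin{proposition}\label{prop:second}
The functor $\Sk$ has a left-adjoint if and only if $\alg{M}$ has a classifier.
\end{proposition}

\begin{proof}
Suppose $Y$ is a classifier. The set-valued functor $\alg{A}\mapsto Y(\alg{A})$ is an equalizer of two natural maps $A^k\to A^k$, so it preserves limits and filtered colimits. By Lemma \ref{lem:skeleton}, so does $\Sk$. Since $\alg{M}$ has constants, $\Sk$ is a functor between locally finitely presentable categories. It therefore has a left-adjoint by \cite[Theorem 1.66]{AdamekRosicky}.

Conversely, let $\func{L}\dashv\Sk$ and put $\alg{C}=\func{L}(\alg{2}^2)$. As $\alg{2}^2$ is free on one generator, there are natural bijections $\delta_\alg{A}\colon\var{V}(\alg{C},\alg{A})\to\Sk(\alg{A})$. With $U=\delta_\alg{C}(\id)$, naturality gives
$$\delta_\alg{A}(f)=\{h\in\D(\alg{A})\mid h\circ f\in U\}.$$

We first embed $\D(\alg{C})$ into a finite power of $M$. By (\ref{eq:clopen}) we can write $U=\{h\mid h(\bar c)\in W_0\}$ with $\bar c\in C^k$ and $W_0\in\Pi(M^k)$. Let $q\colon\alg{F}(k)\to\alg{C}$ send the generators to $\bar c$, and choose $r\colon\alg{C}\to\alg{F}(k)$ with $\delta(r)=W_0$. Then $\delta(q\circ r)=(\Sk q)(W_0)=U$, so $q\circ r=\id$. Thus $\bar c$ generates $\alg{C}$, and $h\mapsto h(\bar c)$ identifies $\D(\alg{C})$ with a closed set $Y\subseteq M^k$. This set is invariant under all endomorphisms of $\alg{M}$, and $U=W_0\cap Y$.

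For any clopen $W\subseteq M^n$, take $f\colon\alg{C}\to\alg{F}(n)$ with $\delta(f)=W$. Then $f(\bar c)$ is a term map
\begin{equation}\label{eq:tW}
t_W\colon M^n\to Y\quad\text{with}\quad t_W^{-1}(U)=W.
\end{equation}

Next we show that $Y\cong 2^N$. We make $Y$ a Boolean algebra through the bijection
$$\delta_\alg{M}\colon Y\to\Pi(\D(\alg{M})),\qquad y\mapsto\{h\in\D(\alg{M})\mid h(y)\in U\}.$$
Term maps commute with all endomorphisms. So for $y,y'\in Y$ and $h\in\D(\alg{M})$,
$$h(t_{W_0\times W_0}(y,y'))\in U\iff h(y)\in U\text{ and }h(y')\in U.$$
This means that the meet of $Y$ is a restriction of $t_{W_0\times W_0}$. Likewise, the complement is a restriction of $t_{M^k\setminus W_0}$. Hence $Y$ is a Stone topological Boolean algebra.

By Stone duality, the homomorphisms $Y\to\alg{2}$ correspond bijectively to the endomorphisms $h\in\D(\alg{M})$. The one corresponding to $h$ is given by $\kappa_h(y)=1\Leftrightarrow h(y)\in U$. If $h$ is continuous, so is $\kappa_h$. Conversely, for each clopen $W\subseteq M$ we have
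$$\kappa_h(t_W(m))=1\iff t_W(h(m))\in U\iff h(m)\in W.$$
So if $\kappa_h$ is continuous, then $h^{-1}(W)$ is clopen for all such $W$, and $h$ is continuous. By Lemma \ref{lem:compactBA}, the map $y\mapsto(\kappa_\nu(y))_{\nu\in N}$ is a homeomorphism $Y\to 2^N$. It is the map classifying $U$, so it is equivariant and matches the two distinguished clopen sets.

Finally, let $g\in C_N(M^n,Y)$. By (\ref{eq:tW}), both $g$ and $t_{g^{-1}(U)}$ classify $g^{-1}(U)$. They are therefore equal, and $g$ is a term map.
\end{proof}

If $N$ is trivial, the condition becomes much simpler.

\begin{definition}
A \emph{Boolean pair} of $\alg{M}$ is a two-element subset $\{0,1\}\subseteq M$ such that every continuous map $M^n\to\{0,1\}$ is a term function.
\end{definition}

\begin{corollary}\label{cor:pair}
The following are equivalent.
\begin{enumerate}
\item $\alg{M}$ has a Boolean pair.
\item $\lambda(\alg{M})\geq2$ and $\Pow$ is full.
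\item $\lambda(\alg{M})\geq2$ and $N$ is trivial.
\end{enumerate}
In this case the Boolean pair is a classifier, the counit of $\Sk\dashv\Pow$ is invertible, and the only homomorphism from a subalgebra of $\alg{M}$ to $\alg{M}$ is the inclusion.
\end{corollary}

\begin{proof}
$(1)\Rightarrow(2)$: Let $\alg{S}\leq\alg{M}$ and $h\colon\alg{S}\to\alg{M}$. The elements $0,1$ are constants, so $h$ fixes them. The characteristic function $\chi_W$ of any clopen $W\subseteq M$ is a term function, whence $\chi_W(h(s))=h(\chi_W(s))=\chi_W(s)$. Thus $h(s)=s$ for all $s\in S$. In particular $N$ is trivial, and $\{0,1\}$ is a classifier. Proposition \ref{prop:second} gives $\lambda(\alg{M})\geq2$. By Corollary \ref{cor:evaluation} with $\alg{A}=C(X,\alg{M})$, the counit is invertible, so $\Pow$ is full.

$(2)\Rightarrow(3)$: We have $\alg{M}\cong\Pow(\alg{2})$, and $\alg{2}$ has only one endomorphism.

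$(3)\Rightarrow(1)$: A classifier consists of two points of some $M^k$. Project it to a coordinate in which they differ.
\end{proof}

\subsection{The third and fourth left-adjoints}
We begin by showing that the shape of (\ref{eq:chain}) is forced.

\begin{lemma}\label{lem:initial}
Let $\var{W}$ be a variety. If $\func{L}\colon\BA\to\var{W}$ has both adjoints, then $\var{W}$ has a finite initial algebra $\alg{E}$, and $\func{L}\cong\Pow_\alg{E}$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:first} we have $\func{L}\cong\Pow_\alg{E}$ for a Stone topological algebra $\alg{E}\cong\func{L}(\alg{2})$. Since $\func{L}$ preserves colimits, $\alg{E}$ is initial. Moreover, $\Pi(E)$ is the directed union of its finite subalgebras $\alg{B}$, so $C(E,\alg{E})$ is the union of the images of the algebras $\Pow_\alg{E}(\alg{B})$. In particular, the identity map of $E$ factors through a finite space.
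\end{proof}

\begin{proposition}\label{prop:third}
The following are equivalent.
\begin{enumerate}
\item $\lambda(\alg{M})\geq3$.
\item $\Pow_\alg{E}\dashv\Sk$ for some finite subalgebra $\alg{E}\leq\alg{M}$.
\item $\alg{M}$ has a finite subalgebra $\alg{E}$ with at least two elements such that every continuous map $M^n\to E$ is a term function.
\end{enumerate}
In this case $\alg{E}$ is the subalgebra of constants, $\alg{E}$ is primal, and $\alg{M}$ has a Boolean pair.
\end{proposition}

\begin{proof}
$(1)\Leftrightarrow(2)$: One direction is Lemma \ref{lem:initial}, since an initial algebra of $\var{V}$ is isomorphic to the subalgebra of constants of $\alg{M}$. The other holds because $\Sk_\alg{E}\dashv\Pow_\alg{E}$.

$(2)\Rightarrow(3)$: The algebra $\alg{E}\cong\Pow_\alg{E}(\alg{2})$ is initial, so $|\D(\alg{E})|=1$. As $\Sk$ preserves products, $|\D(\alg{E}^2)|=2$. In particular $|E|\geq2$. Moreover,
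$$2=|\var{V}(\Pow_\alg{E}(\alg{2}^2),\alg{M})|=|\BA(\alg{2}^2,\Sk(\alg{M}))|=|\Sk(\alg{M})|,$$
so $\D(\alg{M})=\{\id\}$. Let $\zeta_\alg{A}\colon C(\D(\alg{A}),\alg{E})\to\alg{A}$ be the counit of $\Pow_\alg{E}\dashv\Sk$. Then $\zeta_\alg{M}$ is a homomorphism $\alg{E}\to\alg{M}$, hence the inclusion. Naturality of $\zeta$ along $\pr_{\bar m}\colon\alg{F}(n)\to\alg{M}$ gives
$$\zeta_{\alg{F}(n)}(g)(\bar m)=g(\bar m)\quad\text{for all }g\in C(M^n,\alg{E})\text{ and }\bar m\in M^n.$$
So each such $g$ equals the term function $\zeta_{\alg{F}(n)}(g)$.

$(3)\Rightarrow(2)$: All elements of $E$ are constants, so $\alg{E}$ is the subalgebra of constants. Any two of its elements form a Boolean pair $Y$. Choose a continuous retraction $r\colon M\to E$, which is then a term function. For each $f\colon E^n\to E$, the map $f(r(x_1),\dots,r(x_n))$ is a term function, so $\alg{E}$ is primal.

Let $\iota\colon\HSP{\alg{E}}\to\var{V}$ be the inclusion. For every term $t$, the algebra $\alg{M}$ satisfies $r(t(r(\bar x)))\approx t(r(\bar x))$. For every identity $t\approx t'$ of $\alg{E}$, it satisfies $t(r(\bar x))\approx t'(r(\bar x))$. Hence, for $\alg{A}\in\var{V}$, the set $r(A)$ is a subalgebra which belongs to $\HSP{\alg{E}}$. As $\alg{E}$ satisfies $r(x)\approx x$, every homomorphism from a member of $\HSP{\alg{E}}$ to $\alg{A}$ takes its values in $r(A)$. So $r$ defines a right-adjoint of $\iota$.

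Since $r\circ e=e$, the inclusion $r(\alg{A})\leq\alg{A}$ induces a bijection $Y(r(\alg{A}))\to Y(\alg{A})$. By Lemma \ref{lem:skeleton} we get $\Sk\cong\Sk\circ\iota\circ r$. Since $r(\alg{M})=\alg{E}$, the functor $\Sk\circ\iota$ is the skeleton functor of $\alg{E}$ on $\HSP{\alg{E}}$. By Hu's theorem it is an equivalence with inverse $\Pow_\alg{E}$. Composing the adjunctions $\Pow_\alg{E}\dashv\Sk\circ\iota$ and $\iota\dashv r$ yields (2).
\end{proof}

We can now complete the picture.

\begin{theorem}\label{thm:main}
Let $\alg{M}$ be a finite algebra, or more generally a Stone topological algebra, with at least two elements. Then $\lambda(\alg{M})\in\{1,2,3,\infty\}$. More precisely:
\begin{enumerate}
\item $\lambda(\alg{M})\geq2$ if and only if $\alg{M}$ has a classifier.
\item $\lambda(\alg{M})\geq3$ if and only if $\alg{M}$ has a finite subalgebra $\alg{E}$ with at least two elements such that every continuous map $M^n\to E$ is a term function. The chain is then
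$$\Sk_\alg{E}\dashv\Pow_\alg{E}\dashv\Sk_\alg{M}\dashv\Pow_\alg{M}.$$
\item If this chain can be extended to the left or to the right, then $\alg{M}$ is finite and primal. If $\alg{M}$ is primal, then $\lambda(\alg{M})=\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
In view of Propositions \ref{prop:first}, \ref{prop:second} and \ref{prop:third}, only (3) remains. If $\Sk_\alg{E}$ has a left-adjoint, it preserves the monomorphism $\alg{E}\to\alg{M}$. Then $\alg{2}\cong\Sk_\alg{E}(\alg{E})$ embeds into $\Sk_\alg{E}(\alg{M})$, so there is a homomorphism $\alg{M}\to\alg{E}$. By Corollary \ref{cor:pair} it is the identity map of $M$, so $\alg{M}=\alg{E}$. If $\Pow_\alg{M}$ has a right-adjoint, then $\alg{M}\cong\Pow_\alg{M}(\alg{2})$ is initial, and again $\alg{M}=\alg{E}$. In both cases $\alg{M}$ is finite and primal by Proposition \ref{prop:third}. Finally, for primal $\alg{M}$ the functor $\Pow_\alg{M}$ is an equivalence.
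\end{proof}

All four values occur (see Example \ref{ex:values}).

\section{Varieties which are topological over Boolean algebras}\label{sec:varieties}

In this section no generating algebra is given in advance. We start from a variety $\var{W}$ and a functor $\var{W}\to\BA$, and we recover $\alg{M}$ from these data.

As in \cite{KPT}, a functor is \emph{topological} if it is faithful and all structured sources have initial lifts. It is \emph{essentially topological} if it is topological up to equivalences of its domain and codomain. Such a functor has a fully faithful left-adjoint and a fully faithful right-adjoint \cite[Proposition 21.12]{AHS}.

\subsection{Faithful functors with both adjoints}
Faithfulness has strong algebraic consequences. In part (1) below, the restriction of congruences to the range of an idempotent follows P\'alfy and Pudl\'ak \cite{PalfyPudlak}.

\begin{lemma}\label{lem:faithful}
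Let $\var{W}$ be a variety, and let $\func{S}\colon\var{W}\to\BA$ be a faithful functor with both adjoints. Then $\func{S}\cong\Sk_\alg{M}$ and $\var{W}=\ISP{\alg{M}}$ for a non-trivial Stone topological algebra $\alg{M}$ with a classifier. Moreover:
\begin{enumerate}
\item The congruence lattice of each $\alg{A}\in\var{W}$ embeds into that of $\func{S}(\alg{A})$.
\item If $\alg{M}$ has only finitely many continuous endomorphisms, then $\alg{M}$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
The variety $\var{W}$ is not trivial, since $\func{S}$ preserves initial and terminal objects. So the first assertion follows from Propositions \ref{prop:first} and \ref{prop:second}. Fix a classifier $Y\subseteq M^k$, and identify $\func{S}(\alg{A})$ with $Y(\alg{A})$ by Lemma \ref{lem:skeleton}.

(1) For a congruence $\theta$ of $\alg{A}$, let $\theta^*$ be the restriction to $Y(\alg{A})$ of the componentwise relation $\theta^k$. It is the kernel of the surjective Boolean homomorphism $Y(\alg{A})\to Y(\alg{A}/\theta)$. The map $\theta\mapsto\theta^*$ clearly preserves meets. If $(a,b)\in(\theta\vee\psi)^*$, then $a$ and $b$ are connected in $A^k$ by a sequence of $\theta^k$-steps and $\psi^k$-steps. Applying $e$ moves this sequence into $Y(\alg{A})$, so $(a,b)\in\theta^*\vee\psi^*$. Hence joins are preserved as well.

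For injectivity it suffices to consider $\theta\subseteq\psi$ with $\theta^*=\psi^*$. Then $\func{S}$ sends $\alg{A}/\theta\to\alg{A}/\psi$ to an injection. Faithful functors reflect monomorphisms, so $\theta=\psi$.

(2) Let $\alg{M}^*$ be an ultrapower of $\alg{M}$. The definable set $Y=Y(\alg{M})$ is finite, so $|Y(\alg{M}^*)|=|Y|=2^{|N|}$. Hence $|\D(\alg{M}^*)|=|N|$. Since $\alg{M}^*\in\var{W}=\ISP{\alg{M}}$, it follows that $|M^*|\leq|M|^{|N|}$. But an infinite algebra has arbitrarily large ultrapowers.
\end{proof}

For an arbitrary monoid $N$, let $\BA_N$ be the category of Boolean algebras with a right action of $N$ by endomorphisms. It is dual to the category of $N$-spaces. The forgetful functor $\BA_N\to\BA$ is faithful and has both adjoints, given by Kan extensions. Up to a topological functor, this is the only example.

\begin{theorem}\label{thm:factor}
Let $\var{W}$ be a variety. A functor $\func{S}\colon\var{W}\to\BA$ is faithful and has both adjoints if and only if, for some monoid $N$, it is isomorphic to an essentially topological functor $\var{W}\to\BA_N$ followed by the forgetful functor. In this case $\var{W}$ is congruence distributive, and $N$ can be taken to be the monoid of continuous endomorphisms of the algebra $\alg{M}$ from Lemma \ref{lem:faithful}.
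\end{theorem}

\begin{proof}
Such a composite is faithful and has both adjoints, because this is true of both factors. For the converse take $\alg{M}$, $N$ and $Y\subseteq M^k$ as in Lemma \ref{lem:faithful}. Part (1) of that lemma gives congruence distributivity.

We use an equivariant variant of the $\alg{L}$-spaces of \cite{AbbadiniPrenosil}. Let $\var{C}$ be the category of pairs $(X,\alg{A})$, where $X$ is an $N$-space and $\alg{A}\leq C_N(X,\alg{M})$ satisfies $C_N(X,Y)\subseteq A^k$. A morphism $(X,\alg{A})\to(X',\alg{A}')$ is a map $\varphi\in C_N(X',X)$ with $A\circ\varphi\subseteq A'$.

The functor $\var{C}\to\BA_N$ given by $(X,\alg{A})\mapsto\Pi(X)$ is faithful. A structured source for it consists of an $N$-space $X$, objects $(X_i,\alg{A}_i)$ and maps $\varphi_i\in C_N(X_i,X)$. Put
$$A=\{g\in C_N(X,M)\mid g\circ\varphi_i\in A_i\text{ for all }i\}.$$
This is a subalgebra, and $C_N(X,Y)\subseteq A^k$. The lift $(X,\alg{A})$ is initial: if $(X',\alg{A}')$ is an object and $\psi\in C_N(X,X')$ satisfies $A'\circ\psi\circ\varphi_i\subseteq A_i$ for all $i$, then $A'\circ\psi\subseteq A$. Thus $\var{C}\to\BA_N$ is topological.

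For $\alg{A}\in\var{W}$, surjectivity of $\gamma_\alg{A}$ shows that every member of $C_N(\D(\alg{A}),Y)$ is $\eta_\alg{A}(a)$ for some $a\in Y(\alg{A})$. So we have functors
$$\var{W}\to\var{C},\ \ \alg{A}\mapsto(\D(\alg{A}),\eta_\alg{A}(\alg{A}))\qquad\text{and}\qquad\var{C}\to\var{W},\ \ (X,\alg{A})\mapsto\alg{A}.$$
One composite is isomorphic to the identity because each $\eta_\alg{A}$ is injective. The other is isomorphic to the identity by Corollary \ref{cor:evaluation} and the equation $\eta_\alg{A}(g)\circ\ev=g$. Hence $\var{W}\simeq\var{C}$, and the composite $\var{W}\to\var{C}\to\BA_N\to\BA$ is $\Sk_\alg{M}$.
\end{proof}

\subsection{The classification}
The case of a trivial monoid yields the counterpart of Hu's theorem for topological functors.

\begin{theorem}\label{thm:topological}
For a variety $\var{W}$, the following are equivalent.
\begin{enumerate}
\item There is an essentially topological functor $\var{W}\to\BA$.
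\item $\var{W}$ is congruence distributive and is generated by a finite algebra $\alg{M}$ which has a Boolean pair and only simple subalgebras.
\end{enumerate}
In this case $\alg{M}$ is unique up to isomorphism, and every essentially topological functor $\var{W}\to\BA$ is isomorphic to $\Sk_\alg{M}$.
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$: By Lemma \ref{lem:faithful}, the functor is isomorphic to some $\Sk_\alg{M}$ with $\var{W}=\ISP{\alg{M}}$, and $\var{W}$ is congruence distributive. The right-adjoint $\Pow_\alg{M}$ is full. By Corollary \ref{cor:pair}, the algebra $\alg{M}$ has a Boolean pair $Y$ and $N$ is trivial. By Lemma \ref{lem:faithful}(2), it is finite. For each $\alg{S}\leq\alg{M}$ the Boolean algebra $Y(\alg{S})$ has two elements, so $\alg{S}$ is simple by Lemma \ref{lem:faithful}(1).

$(2)\Rightarrow(1)$: By Proposition \ref{prop:classical}(4) we have $\var{W}=\ISP{\alg{M}}$, so $\Sk_\alg{M}$ is faithful. By Corollary \ref{cor:pair} it has both adjoints and $N$ is trivial. Now apply Theorem \ref{thm:factor}.

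If $\alg{M}$ and $\alg{M}'$ both satisfy (2), then they are finite simple algebras with $\ISP{\alg{M}}=\ISP{\alg{M}'}$. Each embeds into the other, so they are isomorphic. Together with the first paragraph, this proves the last assertion.
\end{proof}

\begin{corollary}\label{cor:four}
For a variety $\var{W}$, the following are equivalent.
\begin{enumerate}
\item There is a chain $\func{Q}\dashv\func{I}\dashv\func{S}\dashv\func{R}$ in which $\func{S}\colon\var{W}\to\BA$ is faithful.
\item $\var{W}$ is congruence distributive and is generated by a finite algebra $\alg{M}$ which has only simple subalgebras and satisfies condition (3) of Proposition \ref{prop:third}.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (1) and take $\alg{M}$ from Lemma \ref{lem:faithful}. Then $\lambda(\alg{M})\geq3$, so Proposition \ref{prop:third} applies and $\alg{M}$ has a Boolean pair. The remaining properties follow as in the proof of Theorem \ref{thm:topological}. The converse follows from Propositions \ref{prop:classical}(4), \ref{prop:first}(3) and \ref{prop:third}.
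\end{proof}

\section{Recognizing semi-primality from Boolean powers}\label{sec:semiprimal}

In this section $\alg{M}$ is finite. Each subalgebra $\alg{S}\leq\alg{M}$ gives an adjunction $\Sk_\alg{S}\dashv\Pow_\alg{S}$ between $\var{V}$ and $\BA$. For semi-primal bounded lattice expansions these are the \emph{subalgebra adjunctions} of \cite{KPT}. We show that they detect semi-primality without any assumption on $\alg{M}$. In particular, $\alg{M}$ may have one-element subalgebras or disjoint subalgebras.

For $\alg{B}\in\BA$, the counit of $\Sk\dashv\Pow$ and the unique map $\alg{B}\to\alg{1}$ induce a homomorphism
$$\varepsilon'_\alg{B}\colon\Sk\Pow(\alg{B})\to\alg{B}\times\Sk\Pow(\alg{1}).$$
If $\alg{M}$ has no one-element subalgebra, then $\Sk\Pow(\alg{1})=\alg{1}$, and condition (a) below just says that $\Pow$ is full. The necessity of the three conditions is essentially contained in the Keimel--Werner duality \cite{KeimelWerner}, but we verify it directly.

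\begin{theorem}\label{thm:semiprimal}
A finite algebra $\alg{M}$ with at least two elements is semi-primal if and only if the following hold.
\begin{enumerate}[(a)]
\item $\varepsilon'_\alg{B}$ is an isomorphism for every $\alg{B}\in\BA$.
\item $\Sk$ preserves monomorphisms.
\item The functors $\Sk_\alg{S}$ with $\alg{S}\leq\alg{M}$ jointly reflect isomorphisms.
\end{enumerate}
\end{theorem}

\begin{proof}
The evaluations $C(X,\alg{M})\to\alg{M}$ at the points of a Stone space $X$ are pairwise distinct and non-constant. So, by Stone duality, (a) says that every homomorphism $C(X,\alg{M})\to\alg{M}$ is an evaluation or a constant map. Likewise, (b) says that for $\alg{A}\leq\alg{A}'$ in $\var{V}$ the restriction map $\D(\alg{A}')\to\D(\alg{A})$ is surjective.

Assume (a)--(c). The $n$-ary functions which preserve subalgebras form the algebra $\alg{G}=\prod_{\bar m\in M^n}\langle\bar m\rangle$, and $\alg{F}(n)\leq\alg{G}\leq\alg{M}^{M^n}$. By (b) and (a), every $h\in\D(\alg{G})$ is a projection or a constant map. If $h$ is constant with value $c$, then $\{c\}$ is a subalgebra and $h=\pr_{(c,\dots,c)}$ on $G$. So restriction is a bijection $\D(\alg{G})\to\D(\alg{F}(n))$. It preserves images, since $\pr_{\bar m}(G)=\langle\bar m\rangle=\pr_{\bar m}(F(n))$. Thus every $\Sk_\alg{S}$ sends the inclusion $\alg{F}(n)\leq\alg{G}$ to an isomorphism. By (c) we get $\alg{F}(n)=\alg{G}$, so $\alg{M}$ is semi-primal.

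Conversely, let $\alg{M}$ be semi-primal, so that $\var{V}=\ISP{\alg{M}}$. We claim that for $\alg{A}\leq\alg{M}^I$, every non-constant $h\in\D(\alg{A})$ lies in the closure of the set of projections. Otherwise there is a tuple $\bar a$ in $A$ with $h(\bar a)\neq\pr_i(\bar a)$ for all $i\in I$. After enlarging it, we may assume $h(a_1)\neq h(a_2)$. Define $f(\bar x)=x_2$ if $\bar x=h(\bar a)$, and $f(\bar x)=x_1$ otherwise. This is a term function, and $f(\bar a)=a_1$ in $\alg{A}$. Applying $h$ gives $h(a_2)=h(a_1)$, a contradiction.

The claim gives (a), because the evaluations form a compact set. It also gives (b). Indeed, for $\alg{A}\leq\alg{A}'\leq\alg{M}^I$, the image of $\D(\alg{A}')\to\D(\alg{A})$ is closed and contains all projections and all constant homomorphisms.

For (c), we first show that $\eta_\alg{A}$ maps each $\alg{A}\in\var{V}$ isomorphically onto
\begin{equation}\label{eq:representation}
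\{g\in C(\D(\alg{A}),\alg{M})\mid g(h)\in h(A)\text{ for all }h\in\D(\alg{A})\}.
\end{equation}
Only surjectivity needs proof, so let $g$ belong to this set. For each $h$ choose a tuple $\bar a_h$ such that $g(h)$ is an entry of $h(\bar a_h)$ and $g$ is constant on $\{h'\mid h'(\bar a_h)=h(\bar a_h)\}$. Finitely many of these open sets cover $\D(\alg{A})$. Let $\bar a$ be a tuple containing the corresponding $\bar a_h$. Then $g(h)$ depends only on $h(\bar a)$ and is one of its entries. Hence $g(h)=f(h(\bar a))$ for an operation $f$ which always returns one of its arguments. This $f$ is a term function, and $g=\eta_\alg{A}(f(\bar a))$.

Now suppose that every $\Sk_\alg{S}$ inverts $u\colon\alg{A}\to\alg{A}'$. Then $h\mapsto h\circ u$ is a homeomorphism $\D(\alg{A}')\to\D(\alg{A})$ which maps $\var{V}(\alg{A}',\alg{S})$ onto $\var{V}(\alg{A},\alg{S})$ for every $\alg{S}$. So $h(A')=h(u(A))$ for all $h$, and $u$ is an isomorphism by (\ref{eq:representation}).
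\end{proof}

\begin{corollary}\label{cor:lattice}
For a finite algebra $\alg{M}$ with at least two elements, the following are equivalent.
\begin{enumerate}
\item $\alg{M}$ is semi-primal and has at least two constants.
\item $\lambda(\alg{M})\geq3$, and some term functions of $\alg{M}$ make it a bounded lattice.
\item $\lambda(\alg{M})\geq3$, and the functors $\Sk_\alg{S}$ with $\alg{S}\leq\alg{M}$ jointly reflect isomorphisms.
\end{enumerate}
In particular, a non-trivial finite bounded lattice expansion $\alg{M}$ with least subalgebra $\alg{E}$ is semi-primal if and only if $\Pow_\alg{E}\dashv\mathfrak{s}\dashv\Pow_\alg{M}$ for some functor $\mathfrak{s}$.
\end{corollary}

\begin{proof}
Assume (1). Every map into the set of constants preserves subalgebras, so $\lambda(\alg{M})\geq3$. Order $M$ linearly with two constants as endpoints. The operations $\min$ and $\max$ preserve subalgebras, which gives (2). Theorem \ref{thm:semiprimal} gives (3).

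Assume (2). The bounds $0,1$ are distinct constants, so the characteristic function $\chi_{\bar m}$ of each $\bar m\in M^n$ is a term function by Proposition \ref{prop:third}. We conclude with the usual normal form (compare \cite{Foster1967}). If $f$ preserves subalgebras, choose terms $t_{\bar m}$ with $t_{\bar m}(\bar m)=f(\bar m)$. Then $f=\bigvee_{\bar m}(\chi_{\bar m}\wedge t_{\bar m})$, which gives (1).

Assume (3). Then $\alg{M}$ has a Boolean pair, hence two constants. Condition (a) of Theorem \ref{thm:semiprimal} holds by Corollary \ref{cor:pair}, and (b) holds because $\Sk$ is a right-adjoint. This gives (1).

The last assertion follows from Proposition \ref{prop:third}, since necessarily $\mathfrak{s}\cong\Sk$.
\end{proof}

\begin{remark}
An algebra with fewer than two constants has no classifier, so its adjoint length is $1$. Thus, up to term equivalence, the bounded lattice expansions considered in \cite{KPT} are the only semi-primal algebras for which $\Sk$ has a left-adjoint. \hfill$\blacksquare$
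\end{remark}

We also obtain a semi-primal version of Hu's theorem.

\begin{corollary}\label{cor:hu}
For a variety $\var{W}$, the following are equivalent.
\begin{enumerate}
\item $\var{W}$ is generated by a semi-primal algebra with at least two constants.
\item $\var{W}$ is congruence permutable and admits an essentially topological functor to $\BA$.
\end{enumerate}
If $\var{W}$ consists of bounded lattice expansions, these conditions are also equivalent to the existence of a chain $\func{Q}\dashv\func{I}\dashv\func{S}\dashv\func{R}$ with $\func{S}\colon\var{W}\to\BA$ faithful.
\end{corollary}

\begin{proof}
In a semi-primal algebra any two distinct constants form a Boolean pair. So (1) implies (2) by Proposition \ref{prop:classical}(2) and Theorem \ref{thm:topological}. Conversely, the algebra provided by Theorem \ref{thm:topological} has only identities as internal isomorphisms, by Corollary \ref{cor:pair}. If $\var{W}$ is congruence permutable, this algebra is semi-primal by Proposition \ref{prop:classical}(2). The last assertion follows from Corollaries \ref{cor:four} and \ref{cor:lattice}.
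\end{proof}

\section{Examples beyond semi-primality}\label{sec:examples}

We now apply the main theorem to two families. The first consists of the quasi-primal algebras, about which \cite[Question 1]{KPT} asks. The second shows that the whole chain (\ref{eq:chain}) can exist without semi-primality.

\subsection{Quasi-primal algebras}
Let $G$ be the automorphism group of $\alg{M}$. For $\alg{S}\leq\alg{M}$, let $G_S$ be the subgroup which fixes $S$ pointwise. For quasi-primal algebras, the second left-adjoint exists exactly when a form of Galois theory holds.

\begin{theorem}\label{thm:quasiprimal}
Let $\alg{M}$ be quasi-primal with at least two elements. Then $\lambda(\alg{M})\geq2$ if and only if the following hold.
\begin{enumerate}[(i)]
\item $\alg{M}$ has at least two constants.
\item Every internal isomorphism extends to an automorphism.
\item Every subgroup of $G$ has the form $G_S$, and $G_{S\cap T}$ is generated by $G_S\cup G_T$ for all $\alg{S},\alg{T}\leq\alg{M}$.
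\end{enumerate}
In this case $\lambda(\alg{M})=2$ if $G$ is non-trivial. If $G$ is trivial, then $\alg{M}$ is semi-primal and $\lambda(\alg{M})\geq3$.
\end{theorem}

\begin{proof}
Condition (i) is necessary for a classifier, so we assume it throughout. As $\alg{M}$ is simple, all its endomorphisms are then automorphisms, so $N=G$.

Let $Y\subseteq M^k$ be a classifier. Since $\Sk$ preserves monomorphisms, every homomorphism from a subalgebra to $\alg{M}$ extends to $\alg{M}$. This gives (ii). The characteristic function of a subgroup $H$ is a point of $2^G$ with stabilizer $H$. Let $y\in Y$ be the corresponding tuple. Then $H=G_{\langle y\rangle}$.

Suppose now that $H$ is generated by $G_S\cup G_T$, and let $\bar s\in M^n$ list the elements of $S$. The stabilizer of $\bar s$ is contained in $H$. So there is an equivariant map $M^n\to Y$ which sends $\bar s$ to $y$ and all other orbits to a fixed point. It is a term map, so $y\in S^k$. Similarly $y\in T^k$, and therefore $G_{S\cap T}\subseteq H$. The reverse inclusion is clear, which proves (iii).

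Conversely, assume (ii) and (iii). For a subgroup $H$, let $S_H$ be the intersection of all subalgebras $S$ with $G_S\subseteq H$. By (iii), its pointwise stabilizer is $H$. Note that $g(S_H)=S_{gHg^{-1}}$ for $g\in G$. Choose a representative $\phi$ of each orbit in $2^G$, with stabilizer $H_\phi$. Choose tuples $y_\phi$ of a common length $k$, each consisting of a block of constants followed by a list of the elements of $S_{H_\phi}$, with repetitions allowed. By (i), we can take the initial blocks to be pairwise distinct and of equal length.

Then $g\phi\mapsto g(y_\phi)$ is a well-defined equivariant injection $2^G\to M^k$. Let $Y$ be its image. Each $y\in Y$ with stabilizer $H$ lies in $S_H^k$. Let $f\colon M^n\to Y$ be equivariant, and let $H$ be the stabilizer of $f(\bar m)$. Then $G_{\langle\bar m\rangle}\subseteq H$, so $f(\bar m)\in S_H^k\subseteq\langle\bar m\rangle^k$. Thus the components of $f$ preserve subalgebras. By (ii) they also preserve internal isomorphisms. By Proposition \ref{prop:classical}(3), $Y$ is a classifier.

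If $G$ is non-trivial, there is no Boolean pair, so $\lambda(\alg{M})=2$. If $G$ is trivial, then $\alg{M}$ is semi-primal by (ii) and Proposition \ref{prop:classical}(3), and Corollary \ref{cor:lattice} applies.
\end{proof}

\begin{example}\label{ex:values}
The field $\mathbb{F}_q$, regarded as a ring with unit, has the discriminator term $z+(x-z)(x-y)^{q-1}$. Galois theory gives (ii) and (iii). Hence $\lambda(\mathbb{F}_q)=2$ if $q$ is not prime, while $\lambda(\mathbb{F}_q)=\infty$ if $q$ is prime. The three-element \L ukasiewicz chain is semi-primal but not primal, so its adjoint length is $3$. The two-element bounded lattice has only one endomorphism and no Boolean pair, so its adjoint length is $1$.
\end{example}

\subsection{The full chain without a lattice}
The algebras in the next theorem satisfy all the categorical conditions of \cite[Theorem 4.19 and Corollary 4.22]{KPT}. They show that the lattice hypothesis in those results cannot be omitted, and neither can condition (c) in Theorem \ref{thm:semiprimal}. The operations $p_n$ in the proof follow the classical construction of Yanov and Muchnik \cite{YanovMuchnik}.

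\begin{theorem}\label{thm:continuum}
There are continuum many four-element algebras $\alg{M}$, generating pairwise categorically inequivalent varieties, such that $\lambda(\alg{M})=3$ and $\Sk_\alg{M}$ is essentially topological, but $\alg{M}$ is not semi-primal. There is also a three-element algebra with these properties.
\end{theorem}

\begin{proof}
Let $M=\{0,1,a,b\}$. Let $K$ consist of all operations $f$ on $M$ for which there is an index $i$ with $f(\bar x)\in\{0,1,x_i\}$ for all $\bar x$. For $n\geq2$, let $\sigma_n$ be the set of tuples in $\{a,b\}^n$ with exactly one entry $b$. Let $p_n\colon M^n\to M$ take the value $b$ on $\sigma_n$ and $0$ elsewhere. For $J\subseteq\{3,4,\dots\}$ put
$$\alg{M}_J=\big(M,\ K\cup\{p_n\mid n\in J\}\big).$$

The set $\{0,1\}$ is a proper subalgebra, and all maps into it belong to $K$. So $\lambda(\alg{M}_J)=3$ by Theorem \ref{thm:main}. The set $K$ also contains
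$$d_1(x,y,z)=\begin{cases}0&\text{if }x\neq y=z\\ x&\text{otherwise}\end{cases}\quad\text{and}\quad d_2(x,y,z)=\begin{cases}0&\text{if }x\neq y=z\\ z&\text{otherwise.}\end{cases}$$
These satisfy $d_i(x,y,x)=x$, $d_1(x,x,z)=x$, $d_1(x,z,z)=d_2(x,z,z)$ and $d_2(x,x,z)=z$. They are J\'onsson terms, so $\HSP{\alg{M}_J}$ is congruence distributive \cite{Jonsson}.

Suppose a congruence of a subalgebra identifies two distinct elements. Applying a characteristic function, we see that it identifies $0$ and $1$. The operation with $g(x,1)=x$ and $g(x,y)=0$ for $y\neq1$ lies in $K$, so the congruence identifies every element with $0$. Hence all subalgebras are simple. By Theorem \ref{thm:topological}, the skeleton functor is essentially topological.

For $m\geq2$ consider the relation $\rho_m=(M^m\setminus\{a,b\}^m)\cup\sigma_m$. Every $f\in K$ preserves it, because a value of $f$ which lies in $\{a,b\}^m$ equals one of the arguments. Now apply $p_n$ to the rows of an $m\times n$ matrix with columns in $\rho_m$. If the result is not in $\rho_m$, then it is $(b,\dots,b)$. In that case all rows lie in $\sigma_n$, and so all columns lie in $\sigma_m$. Counting the entries $b$ gives $m=n$. For $m=n$, the matrix with $b$ on the diagonal and $a$ elsewhere does give $(b,\dots,b)\notin\rho_m$. Hence $\rho_m$ is invariant in $\alg{M}_J$ if and only if $m\notin J$. In particular, the algebras $\alg{M}_J$ have pairwise distinct clones.

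All of them preserve $\rho_2$. The operation $q(x,y,z)$ which returns $y$ if $x=1$, and $z$ otherwise, preserves subalgebras. It sends the pairs $(1,0),(a,0),(0,a)\in\rho_2$ to $(a,a)\notin\rho_2$. So $\alg{M}_J$ is not semi-primal. The same arguments show that the subalgebra $\{0,1,a\}$ of $\alg{M}_\varnothing$ has the required properties.

Finally, fix one of the varieties $\var{W}=\HSP{\alg{M}_{J_0}}$. It is locally finite, so it has only countably many finite members up to isomorphism. An equivalence $\HSP{\alg{M}_J}\to\var{W}$ preserves finite presentability, so it sends $\alg{F}(1)$ and $\alg{M}_J$ to finite algebras. These two algebras determine the clone of $\alg{M}_J$ up to a permutation of $M$. Indeed, the elements of $\alg{M}_J$ are the morphisms $\alg{F}(1)\to\alg{M}_J$, and the $n$-ary term functions are induced by the morphisms from $\alg{F}(1)$ to its $n$-th copower. So only countably many sets $J$ give a variety equivalent to $\var{W}$, and there are continuum many equivalence classes.
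\end{proof}

Even in the presence of a bounded lattice, a topological functor alone does not force semi-primality.

\begin{example}
Let $\alg{T}$ be the chain $0<1<2$ with all operations which preserve the relation $|x-y|\leq1$. These include the lattice operations and all constants. Both $\{0,1\}$ and $\{1,2\}$ are Boolean pairs, so $\alg{T}$ is simple. By Theorem \ref{thm:topological}, the functor $\Sk_\alg{T}$ is essentially topological. However, $\alg{T}$ has no proper subalgebra and is not primal. So it is not semi-primal, and $\lambda(\alg{T})=2$. Thus the number $3$ in Corollary \ref{cor:lattice}(2) cannot be lowered.
\end{example}

\section{Concluding remarks and open questions}\label{sec:conclusion}

Each further left-adjoint of a Boolean power functor expresses that more maps are given by terms. The second concerns equivariant maps into a classifier, the third concerns all maps into the constants, and the fourth concerns all operations. Semi-primality is not itself one of these levels. It is separated from the third by condition (c) of Theorem \ref{thm:semiprimal}, which a bounded lattice then supplies automatically.

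The definition of $\lambda(\alg{M})$ refers to the variety generated by $\alg{M}$. This is no restriction when the skeleton functor is faithful, but it leaves out some chains. By Lemma \ref{lem:initial}, at most one functor $\BA\to\var{W}$, up to isomorphism, has both adjoints. So every chain of six functors between $\BA$ and any variety is periodic.

\begin{question}
Which varieties carry a chain of five adjoint functors to and from $\BA$, and which carry a periodic one?
\end{question}

Theorem \ref{thm:continuum} shows that there are many varieties which are topological over $\BA$, although each of them has a canonical finite generator.

\begin{question}
Is there a manageable complete invariant for these varieties up to categorical equivalence?
\end{question}

Our proofs use special features of Boolean algebras, notably in Lemmas \ref{lem:skeleton} and \ref{lem:compactBA}. The Priestley powers of \cite{PoigerPMV} suggest a change of the base category.

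\begin{question}
Which lengths occur if $\BA$ is replaced by the variety of bounded distributive lattices?
\end{question}

\end{document}
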